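\documentclass[aps,prd]{revtex4}
\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Xb}{\bar{X}}

\begin{document}

\title{Exact limits of photon ellipticity in strongly magnetized hot QCD plasma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Starting from the full sum over Landau levels, we derive the limiting angular distributions of photons emitted by
a magnetized quark-gluon plasma at zeroth order in $\alpha_s$. The limits are uniform in temperature and are controlled
by the parameter $\nu=k_T(k_T+T)/|eB|$. For $\nu\to\infty$, we obtain all bin-averaged anisotropy coefficients in closed
form: $v_2=1/4$, $v_4=-1/14$, $v_6=1/28$, and $|v_n|\propto n^{-5/3}$ at large even $n$. The value $1/4$ replaces both the
numerical estimate $0.2$ and the quasiclassical prediction $4/7$. Soft photons are collimated along the field, with
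$v_2\simeq-1+24k_TT/|eB|$. For massless quarks, every sign change of $v_2$ occurs at a momentum of order
$|eB|/(T+\sqrt{|eB|})$, which in a hot plasma is parametrically below the previously proposed scale $\sqrt{|eB|}$.
In the opposite, strong-field limit, the photons are emitted on a cone and $v_2$ vanishes at
$k_T=2(\sqrt2-1)\sqrt{|eB|/3}$.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Direct photons escape from the quark-gluon plasma almost without rescattering, so they carry information about the early
stages of heavy-ion collisions. Their measured elliptic flow is unexpectedly large~\cite{PHENIX,ALICE}. Noncentral
collisions also generate strong magnetic fields~\cite{Bfield}, and a magnetized plasma radiates anisotropically even when it
is at rest. It is therefore important to know how large this intrinsic anisotropy is and which scales govern it.

Wang, Shovkovy, Yu, and Huang~\cite{WSYH} calculated the rate of the processes $q\to q+\gamma$, $\bar q\to\bar q+\gamma$,
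and $q+\bar q\to\gamma$ by summing numerically over Landau levels. They found that the ellipticity $v_2$ is negative
at small transverse momentum $k_T$, changes sign near $k_T\simeq\sqrt{|eB|}$, and levels off at about $0.2$. Wang and
Shovkovy~\cite{WS24} later obtained $v_4\simeq-0.05$ and $v_6\simeq0.02$ at large $k_T$ and suggested an approximate $1/n^2$
law for the harmonics. The calculation has been extended to nonzero chemical potentials~\cite{WSmu}, and rotation has been
studied as well~\cite{Rot}. A recent overview is given in Ref.~\cite{OW}. These results for the anisotropy are numerical and
refer to a few values of the temperature and the field.

The analytical results known to us rely on the quasiclassical approximation. In that approximation, the rates of synchrotron
radiation and one-photon pair creation scale as $B^{2/3}$ when the mass is negligible~\cite{BLP,ST}. Its relation to the
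singular Landau-level rate of pair creation in vacuum was examined in Refs.~\cite{DH,BK}. For a plasma,
Tuchin~\cite{Tuchin} obtained $v_2=4/7$ and $v_4=1/10$, and Zakharov~\cite{Zakharov} included annihilation, thermal masses,
and multiple scattering. Reference~\cite{WSYH} tentatively attributed the difference between $0.2$ and $4/7$ to annihilation.

Here we extract the limiting anisotropy from the Landau-level sum itself, with all levels and all threshold singularities
retained. We prove that the sum converges in the mean to a $B^{2/3}$ law, uniformly in temperature, and that this fixes
the plateau at $v_2=1/4$. We then show that $v_2$ approaches $-1$ for soft photons and calculate the first correction.
Because both results are uniform, they also determine the scale at which $v_2$ changes sign.

Section~\ref{sec:flow} defines the anisotropy coefficients and their bin averages. In Sec.~\ref{sec:pol}, the rate is
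written as a sum of positive terms. The results are stated and compared with earlier work in Sec.~\ref{sec:rates} and
summarized in Sec.~\ref{sec:summary}. The three appendices contain the proofs.

\section{Anisotropic flow}
\label{sec:flow}

We use the model of Ref.~\cite{WSYH}. The plasma is at rest, with temperature $T$ and zero chemical potential, in a constant
field along the $z$ axis. It contains up and down quarks with a common mass $m$ and charges $e_u=2e/3$ and $e_d=-e/3$.
A photon at midrapidity has momentum $(0,k\cos\phi,k\sin\phi)$, where $k\equiv k_T$. The rate and its harmonics are
\begin{equation}
\cR(k,\phi)\equiv\frac{d^3R}{k_Tdk_Td\phi\,dy}=-\frac{n_B(k)}{(2\pi)^3}\,\mbox{Im}\,\Pi^\mu_{R,\mu},\qquad
v_{2j}(k)=\frac{\int_0^{2\pi}\cR\cos(2j\phi)\,d\phi}{\int_0^{2\pi}\cR\,d\phi}.
\label{vn}
\end{equation}
Here and below, $n_B$ and $n_F$ are the Bose and Fermi distributions. The odd harmonics vanish by symmetry.

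Limits of $v_{2j}$ cannot be taken pointwise in $k$. When $k=\sqrt{m^2+2n|e_fB|}-\sqrt{m^2+2n'|e_fB|}$ with $n>n'\geq1$,
the transition $n\to n'$ contributes a term proportional to $1/|\phi|$ near $\phi=0$. Its coefficient is nonzero
(see Appendix~\ref{app:A}), so the integrals in Eq.~(\ref{vn}) diverge. These momenta are dense on the positive axis.
We therefore use the bin average
\begin{equation}
\langle F\rangle=\frac1\Delta\int_{ke^{-\Delta}}^{k}F(k')\,\frac{dk'}{k'},\qquad 0<\Delta\leq1 .
\end{equation}
We say that a relation holds \emph{in the mean} if the bin average of the absolute value of its error obeys the
stated estimate. In particular, no cancellation of errors within a bin is invoked.

Throughout, $m^2/|eB|$ is bounded by an arbitrary fixed constant. The notation $A\lesssim A'$ means $A\leq CA'$, where
$C$ depends only on that constant and on $j$. We write $A\asymp A'$ when this holds in both directions, and $c$ denotes
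positive constants of the same kind as $C$. Finally, we define
\begin{equation}
\nu=\frac{k(k+T)}{|eB|},\qquad \Lambda=1+\frac Tk .
\end{equation}

\section{Polarization function}
\label{sec:pol}

For each flavor, let $b=|e_fB|$, $\mu=m^2/(2b)$, $\xi=k^2\cos^2\phi/(2b)$, and $s=|\sin\phi|$. A pair of Landau levels
$n\geq n'$, with $r=n-n'$, is described by
\begin{equation}
\lambda=(\xi+r)^2-4\xi(n+\mu),\qquad X=\frac{\xi+r}{2\xi},\qquad \Xb=1-X,\qquad Y=\frac{\sqrt\lambda}{2\xi}.
\end{equation}
These definitions imply $n+\mu=\xi(X^2-Y^2)$ and $n'+\mu=\xi(\Xb^2-Y^2)$. The transition is allowed when $\lambda>0$.
It is an annihilation if $\sigma\equiv\mbox{sign}\,\Xb=+1$ and a splitting if $\sigma=-1$. The two solutions of the
energy conservation condition give the particle in level $n$ the energies $E_\pm=k(X\pm sY)$.

Our only physical input is the one-loop result of Refs.~\cite{WSYH,WS21}, in the form given in Eqs.~(A1)--(A6) of
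Ref.~\cite{WS24}. For a real photon, it reads
\begin{align}
\cR&=\frac{N_cn_B(k)}{(2\pi)^3}\sum_{f=u,d}\alpha_fb_fW_f,\qquad
W=\sum_{r,n'\geq0}(2-\delta_{r0})\,\Theta(\lambda)\,\frac{\sigma\cF}{\sqrt\lambda}\,\big[S(E_+)+S(E_-)\big],
\label{W}\\
\cF&=(n+n'+2\mu)\big(\cI^{n,n'}+\cI^{n-1,n'-1}\big)-(n+n')\big(\cI^{n-1,n'}+\cI^{n,n'-1}\big),
\label{F}\\
S(E)&=1-n_F(E)-n_F(k-E)=\big(1-e^{-k/T}\big)\,n_F(-E)\,n_F(E-k).
\label{S}
\end{align}
Here $\alpha_f=e_f^2/(4\pi)$. The function $\cI^{n,n'}=(n'!/n!)\,e^{-\xi}\xi^{r}[L_{n'}^{r}(\xi)]^2$ is symmetric in its
indices and vanishes if either is negative.

The main tool for hard photons is an estimate of $\cF$ that holds for all excited levels. Define
\begin{equation}
n_0=\xi\Xb^2,\qquad \ell=\Big(\frac94n_0X^2\Big)^{1/3},\qquad Y_0^2=Y^2+\frac\mu\xi,\qquad
t^2=\frac{\xi Y_0^2}{\ell}=\frac{n_0-n'}{\ell},
\end{equation}
and
\begin{equation}
\cF_{\rm qc}=\frac{(n+n')Y_0}{\pi^2\sqrt{nn'}}\,H(t^3),\qquad H(\zeta)=\zeta\big[K_{1/3}^2(\zeta)+K_{2/3}^2(\zeta)\big].
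\end{equation}
We prove in Appendix~\ref{app:A} that the allowed transitions with $n'\geq1$ satisfy
\begin{equation}
0<\sigma\cF\lesssim\cF_{\rm qc},\qquad \sigma\cF/\cF_{\rm qc}\to1 .
\label{lemma}
\end{equation}
The bound needs no further conditions. The limit holds when $t$ stays in a compact subset of $(0,\infty)$ while
$n'\to\infty$ and, for splitting, also $r\to\infty$. The limiting form is familiar from synchrotron theory~\cite{ST}.
The bound is what allows us to take the limit inside the sum (\ref{W}). The terms with $n'=0$ are elementary and also
have $\sigma\cF\geq0$.

\section{Photon emission rates}
\label{sec:rates}

\emph{Hard photons.} Define the limiting rate
\begin{equation}
\cR_\infty=\frac{N_c\,n_B(k)\,\Phi(k/T)}{4\pi^3\,3^{1/3}\,\Gamma(1/3)}\sum_{f}\alpha_f\,|e_fB\,k\cos\phi|^{2/3},\qquad
\Phi=\int_{-\infty}^{\infty}dX\,\frac{X^2+\Xb^2}{|X\Xb|^{1/3}}\,S(kX).
\label{Rinf}
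\end{equation}
Let $\nu\to\infty$ along any sequence of values of $k$, $T$, $B$, and $m$, with $\Delta\geq\nu^{-3/5}$. Then, as proved in
Appendix~\ref{app:B},
\begin{equation}
\left\langle\frac{\int|\cR-\cR_\infty|\,d\phi}{\int\cR_\infty\,d\phi}\right\rangle\to0 .
\label{hard}
\end{equation}
The ratio inside the brackets, multiplied by two, bounds the difference between the harmonics of $\cR$ and those of
$|\cos\phi|^{2/3}$. The latter are standard integrals~\cite{GR}. Thus, in the mean,
\begin{equation}
v_{2j}\to\frac{\Gamma^2(4/3)}{\Gamma(4/3+j)\,\Gamma(4/3-j)},\qquad\mbox{i.e.,}\qquad
v_2\to\frac14,\quad v_4\to-\frac1{14},\quad v_6\to\frac1{28},\quad v_8\to-\frac2{91},\ \ldots
\label{plateau}
\end{equation}
These numbers do not depend on the temperature, the field, or the quark masses and charges. Their signs alternate, as
observed in Ref.~\cite{WS24}, and their magnitudes fall as $j^{-5/3}$ rather than $j^{-2}$.

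The result covers both $k\to\infty$ at fixed $T$ and $B$, and $T\to\infty$ at fixed $k$ and $B$. In the first case, a bin
of any fixed width in $k$ is admissible. Since $\cR_\infty$ changes by a bounded factor across such a bin, the
yield-weighted coefficients have the same limits.

The normalization of Eq.~(\ref{Rinf}) can be checked at $T=0$, where $\Phi=2\Gamma(8/3)\Gamma(2/3)/\Gamma(10/3)$.
For one species at $\phi=0$, the absorption coefficient $\alpha_fbW/(2k)$ becomes $0.38\,\alpha_f(bk)^{2/3}/k$. This is the
known high-energy rate of pair creation~\cite{BLP}.

Annihilation gives the part $0<X<1$ of $\Phi$, and splitting gives the rest. The proof treats the two parts separately,
so at any fixed $k/T$ each channel by itself has $v_2\to1/4$. Annihilation therefore does not explain the departure
from $4/7$. That value comes from the profile $B^{2/3}|\cos\phi|^{8/3}$ in Eq.~(27) of Ref.~\cite{Tuchin}, which has an
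extra factor of $\cos^2\phi$ compared with the limit of the exact sum.

\emph{Soft photons.} Assume that $m=0$ or $k<2m$, so that the term $n=n'=0$ is absent. Let $\psi$ be the angle between the
photon momentum and the line of the field. For $\nu\to0$ and $\Delta\geq\nu$, we show in Appendix~\ref{app:C} that
\begin{equation}
\cR\simeq\frac{N_c\alpha_db_d}{4\pi^3}\,\frac{e^{-(1+\mu_d)k/T}\big(1+e^{-k/T}\big)}{\big(1-e^{-k/T}\big)^2}\,
\exp\left[-\frac{b_d}{2kT}\Big(1+\frac{\psi^2}{4}\Big)\right]
\label{Rsoft}
\end{equation}
in the sense of Eq.~(\ref{hard}). Here $b_d=|eB|/3$, because the down quarks, whose levels are more closely spaced,
dominate exponentially. Moreover, in the mean and uniformly in $k/T$,
\begin{equation}
v_{2j}=(-1)^j\left\{1-24j^2\,\frac{kT}{|eB|}\,\big[1+O(\nu)\big]\right\}.
\label{soft}
\end{equation}
The ellipticity thus approaches $-1$, the lowest value that any distribution can have. This makes quantitative the
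kinematic explanation of negative $v_2$ proposed in Ref.~\cite{WSYH}. A classical counterpart is the alignment of the first
cyclotron harmonic with the field~\cite{Bagrov}.

\emph{Sign change.} Take $m=0$ and fix $\Delta$. By Eqs.~(\ref{plateau}) and (\ref{soft}), there are constants
$0<\nu_1<\nu_2$, independent of $T$ and $B$, such that $\langle v_2\rangle<0$ for $\nu<\nu_1$ and $\langle v_2\rangle>0$
for $\nu>\nu_2$. The continuous function $\langle v_2\rangle$ therefore has a zero, and every zero $k_*$ has
$\nu_1\leq\nu\leq\nu_2$. Equivalently,
\begin{equation}
k_*\asymp\frac{|eB|}{T+\sqrt{|eB|}} .
\label{kstar}
\end{equation}
The scale $\sqrt{|eB|}$ of Ref.~\cite{WSYH} is recovered only for $T\lesssim\sqrt{|eB|}$. If one sets $k=\sqrt{|eB|}$ and
raises the temperature, $v_2$ tends to $1/4$. Both ends of the range of $T/\sqrt{|eB|}$ can be described in more detail.

\emph{Hot plasma.} Let $T^2/|eB|\to\infty$ with $kT/|eB|$ and $\Delta$ fixed. Appendix~\ref{app:B} gives, again in the sense of
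Eq.~(\ref{hard}),
\begin{equation}
W\simeq\frac{T}{2a^2k}\sum_{r=1}^\infty r^3\int_{-1}^1dx\,(1-x^2)\,
\frac{J_{r-1}^2+J_{r+1}^2-2J_r^2}{\cosh^2[r(1+sx)/(2a)]},\qquad a=\frac{kT\cos^2\phi}{b},
\label{hot}
\end{equation}
where the Bessel functions have the argument $r\sqrt{1-x^2}$. This is a thermal sum of classical cyclotron harmonics,
of the type used in astrophysics~\cite{MNY}. The limiting $v_{2j}$ depend only on $kT/|eB|$. They do not depend on $m$,
so massive quarks also produce a sign change at $k\asymp|eB|/T$.

\emph{Strong field.} Let $m=0$ and $T^2/|eB|\to0$, with a fixed bin inside the range $0<k<\sqrt{2|eB|/3}$. According to
Appendix~\ref{app:C}, the emission concentrates on the cone $|\sin\phi|=\sin\phi_*$, and in the mean
\begin{equation}
v_{2j}\to\cos(2j\phi_*),\qquad \sin\phi_*=\min\left(1,\ \frac{\sqrt{2|eB|/3}}{k}-1\right).
\label{cold}
\end{equation}
The limiting ellipticity equals $-1$ up to $k=\sqrt{|eB|/6}$ and then rises monotonically toward $+1$. It passes through
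zero at
\begin{equation}
k_*=2(\sqrt2-1)\sqrt{|eB|/3}\approx0.478\sqrt{|eB|}.
\end{equation}
This also shows that $1/4$ is not an upper bound on $v_2$.

These results are compatible with the published numerical data. In Ref.~\cite{WSYH}, the ratio $\sqrt{|eB|}/T$ lies between
$0.4$ and $1.5$, so the scales $\sqrt{|eB|}$ and $|eB|/T$ are hard to tell apart. The rate maxima reported there for
$|eB|=5m_\pi^2$ correspond to $kT\approx0.012$ and $0.014~\mbox{GeV}^2$ at the two temperatures, in line with the scaling
of Eq.~(\ref{hot}). The values $0.2$, $-0.05$, and $0.02$ of Refs.~\cite{WSYH,WS24} have the signs and roughly the ratios
of Eq.~(\ref{plateau}). At the largest momentum in Ref.~\cite{WSYH}, $\nu^{1/3}$ is only between $2.4$ and $4.2$, so
noticeable deviations from the limit are to be expected. We have not calculated them.

\section{Summary and Conclusions}
\label{sec:summary}

We determined the limiting anisotropy of the one-loop photon emission from a magnetized quark-gluon plasma. As the transverse
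momentum grows, the bin-averaged ellipticity goes from $-1$ to exactly $1/4$, and all higher harmonics are known in closed
form at both ends. The estimates are uniform in temperature. For massless quarks, they place the sign change at
$k_T(k_T+T)\asymp|eB|$. In a hot plasma, its position therefore measures $|eB|/T$ rather than $\sqrt{|eB|}$. We have not
shown that the zero of $v_2$ is unique, and we found its exact location only in the strong-field limit.

As in Ref.~\cite{WSYH}, the results hold at zeroth order in $\alpha_s$ for a static plasma. Gluon-mediated emission,
thermal masses, and quark damping are not included, and they can reduce the observable anisotropy
substantially~\cite{Zakharov}. The limits derived here provide exact reference values for calculations that add these
effects.

\appendix

\section{Transition amplitudes}
\label{app:A}

In this Appendix, we prove Eq.~(\ref{lemma}). We have $\cI^{n,n'}=D_{n,n'}^2$, where
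$D_{n,n'}=\langle n|e^{\sqrt\xi(\hat a^\dagger-\hat a)}|n'\rangle$ is a harmonic oscillator matrix element. Let $n'\geq1$,
$A=D_{n,n'}$, and $A'=D_{n-1,n'-1}$. The ladder relations give
\begin{equation}
\sqrt\xi\,D_{n-1,n'}=\sqrt n\,A-\sqrt{n'}\,A',\qquad \sqrt\xi\,D_{n,n'-1}=\sqrt n\,A'-\sqrt{n'}\,A .
\end{equation}
With $U=A+A'$, $V=A-A'$, and $\xi_\pm=(\sqrt n\pm\sqrt{n'})^2$, they also give
\begin{equation}
2\xi\frac{dU}{d\xi}=(\xi_+-\xi)V,\qquad 2\xi\frac{dV}{d\xi}=(\xi_--\xi)U .
\label{UV}
\end{equation}
Put $\lambda_0=(\xi-\xi_+)(\xi-\xi_-)=\lambda+4\mu\xi=4\xi^2Y_0^2$. Annihilation has $\xi>\xi_+$ and splitting has
$\xi<\xi_-$. In both cases, Eq.~(\ref{F}) becomes
\begin{equation}
\sigma\cF=\cF_0+\sigma\mu(U^2+V^2),\qquad \cF_0=\frac{n+n'}{2\xi}\big(|\xi-\xi_-|\,U^2+|\xi-\xi_+|\,V^2\big).
\label{F0}
\end{equation}
The ratio of the mass term to $\cF_0$ is at most $(4\mu\xi/\lambda_0)\,|\xi-\xi_{-\sigma}|/[2(n+n')]$ in magnitude. For
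splitting, this is at most $4\mu\xi/\lambda_0<1$. For annihilation, we write $\xi-\xi_-=4\sqrt{nn'}+(\xi-\xi_+)$ and use
$\xi/(\xi-\xi_-)\leq(n+n')/(2\sqrt{nn'})$. It follows that $\sigma\cF>0$ and
\begin{equation}
\left|\frac{\sigma\cF}{\cF_0}-1\right|\leq\frac{\mu}{\ell t^2}+\frac{\mu}{n'}\leq1+\mu .
\end{equation}
Since $\ell\gtrsim n'^{1/3}$, it suffices to prove Eq.~(\ref{lemma}) for $\cF_0$.

Define
\begin{equation}
\rho=\left|\frac{\xi-\xi_\sigma}{\xi-\xi_{-\sigma}}\right|^{1/2},\qquad
\zeta=\sigma\int_{\xi_\sigma}^{\xi}\frac{\sqrt{\lambda_0}}{2\xi'}\,d\xi' .
\end{equation}
Set $(u,w)=(U/\sqrt\rho,\sqrt\rho\,V)$ for $\sigma=+1$ and $(u,w)=(V/\sqrt\rho,\sqrt\rho\,U)$ for $\sigma=-1$. Then
$\cF_0=(n+n')Y_0(u^2+w^2)$, and Eq.~(\ref{UV}) takes the form
\begin{equation}
\frac{du}{d\zeta}=-w-\kappa u,\qquad \frac{dw}{d\zeta}=-u+\kappa w,\qquad \kappa=\frac{2\xi\sqrt{nn'}}{\lambda_0^{3/2}} .
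\label{uw}
\end{equation}
If $\kappa$ is replaced by $1/(6\zeta)$, the decaying solution is $(u,w)=\sqrt{2\zeta/\pi}\,(K_{2/3},K_{1/3})$, with
$u^2+w^2=2H/\pi$. Because $K_{2/3}>K_{1/3}$, the same equations show that $H$ is decreasing. The true $\kappa$ obeys
\begin{equation}
\frac{d}{d\zeta}\frac1\kappa=\sigma\,\frac{3(\xi-n-n')-\lambda_0/\xi}{\sqrt{nn'}}\geq6 .
\end{equation}
Here we used $\sigma(\xi-n-n')=|\xi-\xi_\sigma|+2\sqrt{nn'}$ and, for annihilation, $\lambda_0/\xi\leq\xi-\xi_+$.
Hence $0<\kappa\leq1/(6\zeta)$.

The integral defining $\zeta$ is elementary:
\begin{equation}
2\sigma\zeta=\sqrt{\lambda_0}-n\ln\frac{X+Y_0}{X-Y_0}-n'\ln\frac{\Xb+Y_0}{\Xb-Y_0}
=4\xi\sum_{l=1}^\infty\frac{Y_0^{2l+1}}{4l^2-1}\big(X^{1-2l}+\Xb^{1-2l}\big).
\label{zeta}
\end{equation}
All terms of the series have the sign $\sigma$, and the first equals $2\sigma t^3$. Thus $\zeta\geq t^3$. For small
$\theta=Y_0/|\Xb|$, we have uniformly
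\begin{equation}
\zeta=t^3\big[1+O(\theta^2)\big],\qquad 6\kappa t^3=\frac{\sqrt{nn'}}{\xi X|\Xb|}=1+O(\theta^2).
\end{equation}
Moreover, $\theta^3=3t^3X/(2n_0)$ is at most $3t^3/n'$ for $X\leq2$ and at most $12t^3/r$ for $X>2$. In the limit specified
after Eq.~(\ref{lemma}), it follows that $\zeta/t^3\to1$ and that $\kappa\to1/(6\zeta)$ at each fixed $\zeta$.

The normalization is fixed at $\zeta\to\infty$, which means $\xi\to\infty$ for annihilation and $\xi\to0$ for splitting.
There $A'/A$ tends to $0$ and $\sqrt{n'/n}$, respectively, so $u/w\to1$ in both cases. We insert the highest or lowest
term of the Laguerre polynomials into $uw=\cI^{n,n'}-\cI^{n-1,n'-1}$ and use Eq.~(\ref{zeta}). Up to a common sign,
$u,w\simeq Ne^{-\zeta}$, where
\begin{equation}
N^2=g_ng_{n'}\quad(\sigma=+1),\qquad N^2=\frac{r\,g_r^2\,g_{n'}}{n\,g_n}\quad(\sigma=-1),\qquad g_n=\frac{n^ne^{-n}}{n!}.
\end{equation}
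The sequence $\sqrt{2\pi n}\,g_n$ increases to $1$. Therefore $2\pi\sqrt{nn'}N^2\leq1$, and this quantity tends to $1$ in our limit.

By Eq.~(\ref{uw}), the functions $P=e^\zeta(u+w)/(2N)$ and $Q=e^\zeta(u-w)/(2N)$ satisfy
\begin{equation}
P(\zeta)=1+\int_\zeta^\infty\kappa Q\,d\zeta',\qquad Q(\zeta)=\int_\zeta^\infty e^{2(\zeta-\zeta')}\kappa P\,d\zeta' .
\end{equation}
Eliminating $Q$ gives a Volterra equation whose kernel is $O(\zeta'^{-2})$ on any half-line $\zeta\geq\zeta_1>0$, so its
iteration series converges. Each term is positive and increases with $\kappa$. Thus $P$ and $Q$ are bounded by their values
for $\kappa=1/(6\zeta)$, and by dominated convergence they approach these values locally uniformly in our limit. We conclude that
\begin{equation}
u^2+w^2\leq\frac{2N^2}{\pi}H(\zeta)\leq\frac{H(t^3)}{\pi^2\sqrt{nn'}},
\end{equation}
and that the ratio of the two sides tends to $1$. This proves Eq.~(\ref{lemma}).

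We also use three simpler facts. First, for splitting, $U$ and $V$ have the same sign at small $\xi$, and by Eq.~(\ref{UV})
their magnitudes grow up to $\xi_-$. At the threshold $\lambda=0$, the coefficient of $V^2$ in $\sigma\cF$ is positive and
that of $U^2$ is nonnegative. Hence $\cF\neq0$ there, as stated in Sec.~\ref{sec:flow}. Second, for $n'=0$,
\begin{equation}
\cF=(\xi-r)\,p_{r-1}+2\mu\,p_r,\qquad \lambda=(\xi-r)^2\Big(1-\frac{\mu}{n_0}\Big),\qquad p_r=\frac{e^{-\xi}\xi^r}{r!},\quad p_{-1}=0 .
\label{LLL}
\end{equation}
The condition $(\xi-r)^2>4\mu\xi$ implies $0\leq\sigma\cF\lesssim|\xi-r|(p_r+p_{r-1})$. Third, the inequality
$|L_{n'}^r(\xi)|\leq\binom nr e^{\xi/2}$ \cite{DLMF} gives
\begin{equation}
\cI^{n,n'}\leq(n\xi)^r/(r!)^2 .
\label{Ibound}
\end{equation}

\section{Sum over Landau levels for hard photons}
\label{app:B}

Here we prove Eqs.~(\ref{hard}) and (\ref{hot}). Equation~(\ref{S}) gives $S(kx)\lesssim e^{-x/\Lambda}/\Lambda$ for $x\geq0$
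and $S(kx)\gtrsim1/\Lambda$ for $1/2\leq x\leq\Lambda$. Hence $\Phi\asymp\Lambda^{4/3}$. The rate (\ref{Rinf}) corresponds to
\begin{equation}
W_\infty=\frac{(16\xi/3)^{1/3}}{\Gamma(1/3)}\,\Phi\asymp\Lambda(\xi\Lambda)^{1/3},\qquad \xi\Lambda\asymp\nu\cos^2\phi .
\label{Winf}
\end{equation}
We must therefore show that $\langle\int|W-W_\infty|\,d\phi\rangle=o(\Lambda\nu^{1/3})$. We divide the terms of
Eq.~(\ref{W}) into four groups.

\emph{(a) Terms far from threshold.} These have $r\geq1$ and $16(n+\mu)\xi\leq r^2$. They are splittings with
$\lambda\geq3r^2/4$. Equation~(\ref{Ibound}) and $e^2/16<1/2$ give
$|\cF|\leq2n(\cI^{n-1,n'}+\cI^{n,n'-1})\lesssim n\,2^{-r}$. Every allowed term satisfies
\begin{equation}
\frac{E_\pm}{k}\geq X-Y=\frac{n+\mu}{\xi(X+Y)}\geq\frac{n+\mu}{\xi+r},
\label{Elow}
\end{equation}
which in this group is at least $n/(2r)$. Thus
\begin{equation}
W_a\lesssim\sum_{r\geq1}\frac{2^{-r}}{r\Lambda}\sum_{n\geq1}n\,e^{-n/(2r\Lambda)}\lesssim\Lambda .
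\end{equation}

For all remaining terms, Eq.~(\ref{Elow}) gives $E_\pm\geq kX/15$ when $X\geq2$. They therefore have
$S(E_\pm)\lesssim e^{-cX/\Lambda}/\Lambda$. If $n'\geq1$, Eq.~(\ref{lemma}) and $n\leq\xi X^2$ give
\begin{equation}
\frac{\sigma\cF}{\sqrt\lambda}\lesssim\frac{X}{\xi|\Xb|}\sqrt{\frac{n_0}{n'}}\,\frac{Y_0}{Y}\,H(t^3).
\label{term}
\end{equation}
Such terms exist only for $n_0>1$, which implies $\ell\gtrsim1$, $r+\xi\geq1$, and $|r-\xi|\geq1/2$. The last inequality says
that $|\Xb|$ is at least half of the spacing $1/(2\xi)$ between successive values of $X$. Sums over $r$ can then be bounded by
integrals. For any fixed $0<\beta\leq1$,
\begin{equation}
G_\beta\equiv\frac1{\xi\Lambda}\sum_{r:\,n_0>1}\frac{X\ell^\beta}{|\Xb|}\,e^{-cX/\Lambda}
\lesssim\frac{\xi^{\beta/3}}{\Lambda}\int_0^\infty X^{1+2\beta/3}|\Xb|^{2\beta/3-1}e^{-cX/\Lambda}dX
\lesssim\Lambda^\beta(\xi\Lambda)^{\beta/3}.
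\label{G}
\end{equation}

\emph{(b) Regular terms.} These are the remaining terms with $n'\geq1$ and $h\equiv\xi Y^2=n_0-\mu-n'\geq1$. They have
$Y_0/Y\leq\sqrt{1+\mu}$. The function $tH(t^3)$ is bounded and decays exponentially, and~\cite{GR}
\begin{equation}
\int_0^\infty H(t^3)\,d(t^2)=\frac{2\pi^2}{3\Gamma(1/3)} .
\label{Hint}
\end{equation}
At fixed $r$, the values of $t^2$ are spaced by $1/\ell$ and are at least $1/\ell$. Since $H$ decreases, the terms with
$n'\geq n_0/2$ contribute $O(\ell)$ to $\sum_{n'}\sqrt{n_0/n'}\,H(t^3)$. The others contribute at most a constant times
$n_0H\big((n_0/2\ell)^{3/2}\big)$, which is also $O(\ell)$. Thus $W_b\lesssim G_1\lesssim W_\infty$ for all parameters.

Now let $\xi\Lambda\to\infty$ and fix a small $\gamma>0$. By the integral in Eq.~(\ref{G}), the terms with
$|\Xb|<\gamma\Lambda$ or $X>\Lambda/\gamma$ contribute $O(\gamma^{2/3})W_\infty$. For the other values of $r$, we have
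uniformly $n_0\to\infty$, $\ell\to\infty$, $\ell/n_0\to0$, and, for splitting, $r\geq2\gamma\xi\Lambda\to\infty$.
Among these terms, those with $t\notin[\gamma,1/\gamma]$ contribute $[O(\gamma)+o(1)]W_\infty$.

The terms that are left obey the limit in Eq.~(\ref{lemma}). They have $n\simeq\xi X^2$, so none was removed in group (a).
They also have $n'\simeq\xi\Xb^2$ and $Y\simeq Y_0=o(|\Xb|)$. Equation~(\ref{S}) gives
$|\Xb\,\partial_XS(kX)|\lesssim1/\Lambda$ in this range, so $\Lambda S(kX)$ is a uniformly Lipschitz function of
$X/\Lambda$. We may therefore replace $S(E_\pm)$ by $S(kX)$. The sums over $n'$ and $r$ become Riemann sums in $t^2$ and
$X/\Lambda$, with vanishing steps $1/\ell$ and $1/(2\xi\Lambda)$. Taking $\gamma\to0$ last, we obtain
\begin{equation}
W_b\simeq8\xi\int_{1/2}^\infty dX\,S(kX)\,\frac{(X^2+\Xb^2)\,\ell}{2\pi^2\xi X|\Xb|}\int_0^\infty H(t^3)\,d(t^2)=W_\infty .
\end{equation}
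The last step uses Eq.~(\ref{Hint}) and the symmetry $X\leftrightarrow\Xb$. This holds at every angle with $\cos\phi\neq0$.
Dominated convergence in $\phi$ then gives $\int|W_b-W_\infty|\,d\phi=o(\Lambda\nu^{1/3})$.

\emph{(c) Threshold terms.} These are the remaining terms with $n'\geq1$ and $0<h<1$. There is at most one for each $r$,
and the bound (\ref{term}) for it is at most a constant times $X(\ell/h)^{1/2}/(\xi|\Xb|)$. At fixed $\phi$, $r$, $n'$, and
$\sigma$, the term belongs to this group on an interval $I$ of $\ln k$. The identities
\begin{equation}
\sqrt\xi=\sqrt{n_0+r}+\sigma\sqrt{n_0},\qquad \left|\frac{dn_0}{d\ln k}\right|=2\xi X|\Xb|=2\sqrt{n_0(n_0+r)}
\label{n0}
\end{equation}
show that $\xi$, $X$, $|\Xb|$, $\ell$, $\Lambda$, and $|dh/d\ln k|$ change by bounded factors on $I$. Its length is
$\tau\asymp1/(\xi X|\Xb|)$. Since $(\xi X|\Xb|/\ell)^3=|r^2-\xi^2|/9\geq1/18$, we have $\tau\lesssim1/\ell$.

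Let $\mathcal B$ be the bin and $3\mathcal B$ the concentric interval of three times its length. If $I$ meets
$\mathcal B$, then $|I\cap3\mathcal B|\geq\min(\tau,\Delta)$, and
\begin{equation}
\int_{I\cap\mathcal B}\frac{d\ln k}{\sqrt h}\lesssim\sqrt{\tau\min(\tau,\Delta)}
\leq|I\cap3\mathcal B|\,\big(1+\sqrt{\tau/\Delta}\big).
\label{avg}
\end{equation}
In the average, $(\ell/h)^{1/2}$ can thus be replaced by $\ell^{1/2}+\Delta^{-1/2}$, at the cost of tripling the bin and
reducing $c$. Using $1\lesssim\ell^{1/20}$ and Eq.~(\ref{G}), we find
\begin{equation}
\langle W_c\rangle\lesssim\sup_{3\mathcal B}\big(G_{1/2}+\Delta^{-1/2}G_{1/20}\big)
\lesssim\Lambda^{1/2}\big(\nu^{1/6}+\Delta^{-1/2}\nu^{1/60}\big).
\end{equation}

\emph{(d) Remaining terms with $n'=0$.} Equation~(\ref{LLL}) gives
$\sigma\cF/\sqrt\lambda\lesssim(p_r+p_{r-1})(1-\mu/n_0)^{-1/2}$. The last factor is bounded except on the intervals where
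$\mu<n_0<2\mu$. By Eq.~(\ref{n0}), these intervals have $\tau\lesssim1$, and $|d\ln p_r/dn_0|=4\xi/(\xi+r)\leq4$. Both
$p_r$ and $p_{r-1}=rp_r/\xi$ therefore change by bounded factors on them. We apply Eq.~(\ref{avg}) with $h$ replaced by
$n_0/\mu-1$ and use $\sum_rp_r=1$. The result is $\langle W_d\rangle\lesssim\Delta^{-1/2}$.

For $\Delta\geq\nu^{-3/5}$, groups (a), (c), and (d) together contribute $O(\Lambda\nu^{19/60})=o(\Lambda\nu^{1/3})$,
uniformly in $\phi$. This completes the proof of Eq.~(\ref{hard}).

In the limit of Eq.~(\ref{hot}), $\Lambda\to\infty$ while $\nu$ stays bounded and $\Delta$ is fixed. Groups (c) and (d) are
then $o(\Lambda)$ in the mean. Groups (a) and (b) are $O(\Lambda)$ uniformly in $\phi$, and at fixed $\phi$ their bounds decay
exponentially in $r$. We can thus take the limit at fixed $\phi$ and $r$, where $\xi\to0$. Put $4n\xi=r^2(1-x^2)$. The
Mehler--Heine formula $n^{-r}L_n^r(z/n)\to z^{-r/2}J_r(2\sqrt z)$ \cite{DLMF} gives
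$\sigma\cF\simeq2n(J_{r-1}^2+J_{r+1}^2-2J_r^2)$. We also have $\sqrt\lambda\simeq r|x|$,
$E_\pm/T\simeq r(1\pm s|x|)/a$, and $S\simeq k/[4T\cosh^2(E/2T)]$. The sum over $n$ is a Riemann sum with measure
$r^2|x|\,d|x|/(2\xi)$. It converges despite the factor $1/|x|$, because the term nearest to the threshold belongs to
group (c). The two energies supply the two signs of $x$, and Eq.~(\ref{hot}) follows.

\section{Soft photons and the strong-field limit}
\label{app:C}

In both regimes considered here, $\xi$ stays below $1$ and away from it, and only splitting contributes. Let
$x_-=X-Y\geq1$. The definitions in Sec.~\ref{sec:pol} give
\begin{equation}
rx_-=n+\mu+\xi x_-(x_--1),\qquad E_-=\frac{rb}{k(1+s)}+\frac{k(1-s)}2+skx_-,\qquad E_+\geq\frac{rb}{k}+\frac k2 .
\label{kin}
\end{equation}
In addition, $E_\pm\geq\sqrt{2bn}$, $|\cF|\leq4n$, and
\begin{equation}
n_B(k)S(E)=e^{-E/T}\,n_F(-E)\,n_F(k-E),
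\label{nS}
\end{equation}
where the product of the Fermi factors lies between $1/4$ and $1$. The two roots of $\lambda(\xi)$ have product $r^2$,
and the larger is at least $1$. If $\xi_1$ is the smaller root, then $\lambda\geq(1-\xi)(1-\xi/\xi_1)$. Consequently,
$\langle\Theta(\lambda)/\sqrt\lambda\rangle=O(\Delta^{-1/2})$, uniformly in $n$, $n'$, and $\phi$.

Consider first $\nu\to0$, and put $\epsilon=kT/b\lesssim\nu$. Note that $s=\cos\psi$, $k/T\lesssim\nu/(\epsilon\Lambda)$, and
$\xi\lesssim\nu\psi^2/\Lambda$. The leading terms are those with the energy $E_-$, $r=1$, $s\geq1/2$, and $16n\xi\leq1$. For them,
Eq.~(\ref{Ibound}) and $\cI^{n-1,n-1}=1+O(n\xi)$ give $\sigma\cF/\sqrt\lambda=(2n-1)[1+O(n\xi)]$. The Fermi factors in
Eq.~(\ref{nS}) equal $1+O(e^{-c/\epsilon})$. Equation~(\ref{kin}) becomes
\begin{equation}
\frac{E_-}{T}=\frac{1+\tan^2(\psi/2)}{2\epsilon}+(n+\mu)\frac kT+\chi,\qquad
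\chi=\frac kT\Big[s\xi x_-(x_--1)-(1-s)\Big(n+\mu-\frac12\Big)\Big].
\end{equation}
Let $\omega=\nu\psi^2/\epsilon$. Since $x_-\leq2(n+\mu)$, we have
\begin{equation}
|\chi|+n\xi\lesssim\omega\,(1+n/\Lambda)^2,\qquad -\chi\leq\frac{(n-1)k}{2T}+O(\omega).
\end{equation}
To sum over $n$, we use $|e^{-\chi}-1|\leq|\chi|\max(1,e^{-\chi})$ and
$\sum_nn(1+n/\Lambda)^2e^{-(n-1)k/2T}\lesssim\Lambda^2$. The terms with $16n\xi>1$ that are needed to complete the leading series
are covered by the error $O(n\xi)$. We obtain
\begin{equation}
n_BW_{\rm lead}=\frac{2e^{-(1+\mu)k/T}\big(1+e^{-k/T}\big)}{\big(1-e^{-k/T}\big)^2}\,
\exp\left[-\frac{1+\tan^2(\psi/2)}{2\epsilon}\right]\Big[1+O\big(\omega e^{O(\omega)}\big)+O\big(e^{-c/\epsilon}\big)\Big].
\label{lead}
\end{equation}
Because $\tan^2(\psi/2)\geq\psi^2/4$, the factor $e^{O(\omega)}$ does not spoil the Gaussian decay when $\nu$ is small. The
normalized distribution (\ref{lead}) has the moments $\overline{\psi^2}=4\epsilon[1+O(\nu)]$ and
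$\overline{\psi^4}=O(\epsilon^2)$. The angular integral of Eq.~(\ref{lead}) is
$\gtrsim\Lambda^2\sqrt\epsilon\,e^{-[1/2+O(\nu)]/\epsilon}$.

Every other term has $E\geq5b/(8k)$. This follows directly from Eq.~(\ref{kin}) for $E_+$, for $r\geq2$, and for $s<1/2$. For
$r=1$ and $16n\xi>1$, it follows from $x_-\geq n>b/(8k^2)$ and $1/(1+s)+s/8\geq5/8$. Combining this bound with
$E\geq rb/(2k)$ and $E\geq\sqrt{2bn}$, with the weights $9/10$, $1/20$, and $1/20$, gives
\begin{equation}
n_BW_{\rm rest}\lesssim e^{-9/(16\epsilon)}\sum_{r,n\geq1}e^{-r/(40\epsilon)}\,n\,e^{-\sqrt{2bn}/(20T)}\,
\frac{\Theta(\lambda)}{\sqrt\lambda}.
\end{equation}
The bin average of the double sum is $\lesssim(T^2/b)^2\Delta^{-1/2}\lesssim\Lambda^2\Delta^{-1/2}$. Since
$\Delta\geq\nu\gtrsim\epsilon$, the relative contribution of these terms is $O(e^{-c/\epsilon})$ in the mean. The same is true
of the up quarks, because $b_u=2b_d$. Equation~(\ref{Rsoft}) follows. Finally,
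$\cos(2j\phi)=(-1)^j[1-2j^2\psi^2+O(\psi^4)]$ and $\epsilon=3kT/|eB|$ give Eq.~(\ref{soft}).

Now let $m=0$, $b=b_d$, and $T\to0$ in a fixed bin below $\sqrt{2b}$. The transition $1\to0$ of the down quark has
$\sigma\cF/\sqrt\lambda=e^{-\xi}$ and $x_-=1$. Its lower energy is
\begin{equation}
E_0(s)=\frac{k(1+s)}{2}+\frac{b}{k(1+s)} .
\end{equation}
On $0\leq s\leq1$, this function has a unique minimum at $s_*=\min(1,\sqrt{2b}/k-1)>0$. By Eq.~(\ref{kin}), all transitions
have $E_+\geq E_0(0)$, and all other transitions of either flavor have $E_-\geq E_0(s)+\min[b/(2k),sk]$. These energies
exceed $E_0(s_*)$ by a gap $\delta E>0$ that is uniform over the bin and over $\phi$. Interpolating with
$E\geq\sqrt{2bn}$ as above, we find that their relative contribution is $O(e^{-\delta E/3T})$ in the mean. By Laplace's
method, the remaining distribution concentrates at $s=s_*$, which proves Eq.~(\ref{cold}).

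\end{document}
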